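\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\bddlin}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\title{The weights of exotic Calder\'on--Zygmund operators}
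\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20, 42B25}
\keywords{singular integrals, Zygmund dilations, weighted estimates, testing conditions, sparse domination}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We characterize the weights $w$ for which all exotic Calder\'on--Zygmund operators with a given decay exponent $\theta\in(0,1]$ are bounded on $L^p(w)$. The condition is a testing condition on rectangles, and two explicit convolution operators already detect it. For $\theta<1$ we find the sharp dependence of the norm on the testing constant. For $\theta=1$ we improve the known quadratic $A_2$ bound to a linear one, and we show that the sharp bound is quadratic when the kernel carries the logarithmic factor of the Fefferman--Pipher multipliers.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\theta\in(0,1]$ and $\beta\ge0$. For $z=(z^1,z^2)\in\R^2$ off the coordinate axes, set
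\begin{equation}\label{eq:kappa}
\kappa(z):=\frac{1}{|z^1||z^2|}\,\rho\Big(\frac{|z^1|}{|z^2|}+\frac{|z^2|}{|z^1|}\Big),
\qquad \rho(t):=t^{-\theta}(1+\log t)^{\beta}.
\end{equation}
If $\theta=1$ and $\beta=0$, then $\kappa(z)=|z|^{-2}$. In all other cases $\kappa$ blows up along the axes. We write $CZX_{\theta,\beta}$ for the class of $L^2$ bounded operators whose kernels are dominated by $\kappa(x-y)$ and satisfy matching H\"older estimates in each coordinate; see Section \ref{sec:kernels}. These exotic Calder\'on--Zygmund operators were introduced by Hyt\"onen, Li, Martikainen and Vuorinen \cite{HLMV} as planar sections of singular integrals adapted to Zygmund dilations \cite{HLMV2}. They considered $\beta=0$, and also the case $\theta=\beta=1$, which comes from the multipliers of Fefferman and Pipher \cite{FP}.

The weighted theorem of \cite{HLMV} is a dichotomy. For $\theta=1$, with or without the logarithm, the operators are bounded on $L^p(w)$ for all $w\in A_p$. For $\theta<1$ this may fail. It leaves open which weights are admissible when $\theta<1$, and we begin by answering this question.

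Throughout, $1<p<\infty$, a weight $w$ is a locally integrable and almost everywhere positive function, and $\sigma:=w^{1-p'}$. Rectangles and squares are parallel to the axes. For a rectangle $R$ whose \emph{shorter} side has length $s$, let
\[
P_Rf(x):=\frac1s\int_R\frac{\rho(1+|x-y|/s)}{s+|x-y|}f(y)\ud y,\qquad x\in R.
\]
We say that $w\in A_p^{\theta,\beta}$ if $\sigma$ is locally integrable and
\begin{equation}\label{eq:test}
[w]_{p,\rho}:=\sup_R\frac{\|P_R\sigma\|_{L^p(R,w)}}{\sigma(R)^{1/p}}
+\sup_R\frac{\|P_Rw\|_{L^{p'}(R,\sigma)}}{w(R)^{1/p'}}<\infty .
\end{equation}
On a square $Q$ the function $P_Q\sigma$ is comparable to the average $\ave{\sigma}_Q$. Hence
\begin{equation}\label{eq:Ap}
[w]_{A_p}:=\sup_Q\ave{w}_Q\ave{\sigma}_Q^{p-1}\lesssim[w]_{p,\rho}^p .
\end{equation}
The role of the Riesz transforms is played by the operators
\[
H_if(x):=\operatorname{p.v.}\int_{\R^2}\sgn(x^i-y^i)\kappa(x-y)f(y)\ud y,\qquad i=1,2.
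\]

\begin{thm}\label{thm:char}
Let $\theta\in(0,1]$, $\beta\ge0$ and $1<p<\infty$. For a weight $w$ the following are equivalent:
\begin{enumerate}
\item Every $T\in CZX_{\theta,\beta}$ is bounded on $L^p(w)$.
\item $H_1$ and $H_2$ are bounded on $L^p(w)$.
\item $w\in A_p^{\theta,\beta}$.
\end{enumerate}
\end{thm}

This is an analogue of the theorem of Hunt, Muckenhoupt and Wheeden \cite{HMW}, with a testing condition in the spirit of Sawyer \cite{Sa}. It contains the dichotomy of \cite{HLMV}: we will see that $A_p^{1,\beta}=A_p$, while the classes $A_p^{\theta,0}$ increase strictly with $\theta$. As an example,
\begin{equation}\label{eq:power}
|x|^\alpha\in A_p^{\theta,0}\iff -1-\min(1,p\theta)<\alpha<p-1+\min(p-1,p\theta).
\end{equation}
For homogeneous convolution operators such as $H_i$, sufficient conditions on the weight are classical \cite{Du,Wa}, and some are phrased in terms of averages over rectangles \cite{Oj,WW}. Corollary \ref{cor:box} gives a condition of the latter kind for all of $CZX_{\theta,\beta}$. However, Proposition \ref{prop:examples} shows that the growth of such averages with the eccentricity does not, in general, determine membership in $A_p^{\theta,\beta}$.

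Our proof is quantitative. Let $[w]_{A_\infty}:=\sup_Qw(Q)^{-1}\int_QM(w1_Q)$, where $M$ is the Hardy--Littlewood maximal operator.

\begin{thm}\label{thm:quant}
If $T\in CZX_{\theta,\beta}$ and $w\in A_p^{\theta,\beta}$, then
\[
\|T\|_{\bddlin(L^p(w))}\lesssim[w]_{p,\rho}\,[w]_{A_\infty}^{1/p'}[\sigma]_{A_\infty}^{1/p}\lesssim[w]_{p,\rho}^{\,p+p'-1}.
\]
For $\beta=0$, every $\theta\in(0,1)$ and every $p\in(1,\infty)$, the exponent $p+p'-1$ is sharp, already for $T=H_1$.
\end{thm}

For standard Calder\'on--Zygmund operators one has the sum of the two $A_\infty$ terms in place of their product \cite{HL}. The sharpness statement shows that this is impossible here.

For $\theta=1$ the natural quantity is $[w]_{A_p}$. When $\beta=0$, the bound $[w]_{A_p}^{p'}$ was obtained in \cite{HLMV}, where it was contrasted with the linear $A_2$ theorem \cite{Hy1}. We know of no later improvement. The same exponent $p'$ is the best one known for rough singular integrals with a bounded angular part; see \cite{LPRR} and the recent non-convolution version \cite{CW}. For exotic operators we can determine the exponent.

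\begin{thm}\label{thm:critical}
Let $T\in CZX_{1,\beta}$, $\beta\ge0$, and $w\in A_p$. Then
\[
\|T\|_{\bddlin(L^p(w))}\lesssim[w]_{A_p}^{\gamma},\qquad
\gamma:=\max\Big(1,\frac1{p-1}\Big)+\beta\min\Big(1,\frac1{p-1}\Big).
\]
For all $p$ and $\beta$ the exponent is sharp, already for $T=H_2$.
\end{thm}

Thus the linear $A_2$ bound holds when $\beta=0$. The exponent $p'$ turns out to be exactly the right one for the Fefferman--Pipher case $\beta=1$. We make no claim about general rough singular integrals.

Implicit constants may depend on $p,\theta,\beta$, the kernel constants and the $L^2$ norm of $T$. They do not depend on the weight unless we say so.

\section{CZX kernels}\label{sec:kernels}

For $s,t\ge1$ we will repeatedly use that
\begin{equation}\label{eq:rho}
\rho(st)\le\rho(s)\rho(t),\qquad t^{-1}\le\rho(t)\lesssim t^{-\theta/2},\qquad
\rho(s)\sim\rho(t)\ \text{ if }s\sim t .
\end{equation}

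\begin{defn}
Fix $\delta\in(0,1]$. We say that $T\in\bddlin(L^2(\R^2))$ belongs to $CZX_{\theta,\beta}$ if $Tf(x)=\int K(x,y)f(y)\ud y$ for compactly supported $f$ and almost every $x$ outside the support of $f$, where both $K(x,y)$ and $K(y,x)$ satisfy
\[
|K(x,y)|\lesssim\kappa(x-y),\qquad
|K(x,y)-K(\tilde x,y)|\lesssim\Big(\frac{|x^i-\tilde x^i|}{|x^i-y^i|}\Big)^{\delta}\kappa(x-y).
\]
Here $i\in\{1,2\}$, the point $\tilde x$ differs from $x$ only in the $i$th coordinate, and $|x^i-\tilde x^i|\le|x^i-y^i|/2$.
\end{defn}

In the notation of \cite{HLMV}, $\delta=\theta_1$ and $\theta=\theta_2$. The class is closed under adjoints. It is contained in $CZX_{\theta/2,0}$, so its members are of weak type $(1,1)$ by \cite[Section 2]{HLMV}. Weighted boundedness always refers to the inequality for bounded, compactly supported functions.

The operators $H_i$ belong to $CZX_{\theta,\beta}$. Indeed, the kernel estimates follow from $|z^j\partial_j\kappa(z)|\lesssim\kappa(z)$. The kernels are odd, homogeneous of degree $-2$ and integrable on the unit circle, so the method of rotations \cite{CZ} gives the $L^2$ bound.

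For $k=(k^1,k^2)$ with integers $k^i\ge0$, put
\[
c_k:=2^{-\delta\min(k^1,k^2)}\rho(2^{|k^1-k^2|}).
\]
Given a square $Q=Q^1\times Q^2$ with centre $c_Q$ and side length $\ell=\ell(Q)$, let $R_k=R_k(Q)$ be the concentric rectangle with side lengths $2^{k^1+2}\ell$ and $2^{k^2+2}\ell$. Finally, let
\[
\psi(u):=u^{-1}\rho(1/u)=u^{\theta-1}(1+\log(1/u))^\beta,\qquad 0<u\le1 .
\]
Note that $\psi\in L^1(0,1)$. The next lemma is a variant of the estimates in \cite[Section 2]{HLMV}.

\begin{lem}\label{lem:kernel}
Let $x\in Q$. If $y^1\notin3Q^1$ and $y^2\notin3Q^2$, then
\begin{equation}\label{eq:off}
|K(x,y)-K(c_Q,y)|\lesssim\sum_kc_k\frac{1_{R_k}(y)}{|R_k|}.
\end{equation}
If $y^1\notin3Q^1$ and $y^2\in3Q^2$, then
\begin{equation}\label{eq:strip}
|K(x,y)|\lesssim\psi\Big(\frac{|x^2-y^2|}{2\ell}\Big)\sum_{j\ge0}\rho(2^j)\frac{1_{R_{(j,0)}}(y)}{|R_{(j,0)}|}.
\end{equation}
The symmetric estimate holds if $y^1\in3Q^1$ and $y^2\notin3Q^2$.
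\end{lem}

\begin{proof}
Let $z=c_Q-y$, and let $k^i\ge0$ be minimal with $|z^i|\le2^{k^i+1}\ell$, so that $y\in R_k$. In the first case $|z^i|\sim2^{k^i}\ell$ and $|x^i-c_Q^i|\le|z^i|/3$ for both $i$. Moving from $c_Q$ to $x$ one coordinate at a time, we bound the left side of \eqref{eq:off} by a constant times $(\ell/\min_i|z^i|)^\delta\kappa(z)\sim c_k/|R_k|$.

In the second case $k=(j,0)$, $|x^1-y^1|\sim2^j\ell$ and $u:=|x^2-y^2|/(2\ell)\le1$. By \eqref{eq:rho},
\[
\kappa(x-y)\sim\frac{\rho(2^j/u)}{2^j\ell^2u}\le\psi(u)\frac{\rho(2^j)}{2^j\ell^2}.\qedhere
\]
\end{proof}

\section{Dyadic domination}

We use the three dyadic systems $\{2^{-k}([0,1)+m+(-1)^ka/3):k,m\in\Z\}$, $a=0,1,2$, on $\R$. If $s\in2^\Z$, every interval of length less than $s/3$ lies in an interval of length $s$ from one of them. Their products give nine systems $\calD$ of dyadic rectangles in $\R^2$. For a square $Q\in\calD$ we write $Q^{(k)}=(Q^1)^{(k^1)}\times(Q^2)^{(k^2)}$, where $I^{(j)}$ is the $j$th dyadic ancestor of $I$.

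A family $\calS$ of squares is \emph{sparse} if there are disjoint sets $E_Q\subset Q$ with $|E_Q|\gtrsim|Q|$. A family of dyadic squares is \emph{Carleson} if $\sum_{Q\in\calS,\,Q\subset P}|Q|\lesssim|P|$ for all dyadic squares $P$. The constants in these definitions will always be absolute.

We recall Lerner's formula \cite{Le} in the form given in \cite{Hy2}.

\begin{thm}[Lerner]\label{thm:lerner}
Let $F$ be a real measurable function on a square $Q_0$, with median $m_F$. There is a sparse family $\calS$ of dyadic subsquares of $Q_0$ such that, almost everywhere on $Q_0$,
\[
|F-m_F|\le2\sum_{Q\in\calS}\omega(F;Q)1_Q,\qquad
\omega(F;Q):=\inf_c\big((F-c)1_Q\big)^*(|Q|/16).
\]
Here $*$ denotes the decreasing rearrangement.
\end{thm}

\begin{prop}\label{prop:dom}
Let $T\in CZX_{\theta,\beta}$, and let $f$ be bounded and supported in a square $Q_0$ with $\ell(Q_0)\in2^\Z$. Each of the nine systems $\calD$ contains a Carleson family of squares $\calS_\calD$ such that, almost everywhere on $Q_0$,
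\[
|Tf|\lesssim\sum_{\calD}\sum_kc_k\sum_{Q\in\calS_\calD}\ave{|f|}_{Q^{(k)}}1_Q .
\]
\end{prop}

\begin{proof}
Given a square $Q$, let $c$ be the integral of $K(c_Q,y)f(y)$ over $(3Q^1)^c\times(3Q^2)^c$. Integrating the bounds of Lemma \ref{lem:kernel} in $x$ and using $\psi\in L^1(0,1)$, we get
\[
\frac1{|Q|}\int_Q|T(f1_{(3Q)^c})-c|\lesssim\sum_kc_k\ave{|f|}_{R_k(Q)}.
\]
The weak type estimate handles $T(f1_{3Q})$. Hence the same right side bounds $\omega(F;Q)$ when $F$ is the real or the imaginary part of $Tf$. The weak type estimate also gives $|m_F|\lesssim\ave{|f|}_{Q_0}$. Let $\calS$ consist of $Q_0$ and the two families from Theorem \ref{thm:lerner}. Then
\[
|Tf|\lesssim\sum_kc_k\sum_{Q\in\calS}\ave{|f|}_{R_k(Q)}1_Q\qquad\text{on }Q_0.
\]

Let $\calS_\calD$ consist of the squares $Q'\in\calD$ that meet some $Q\in\calS$ with $\ell(Q)=\ell(Q')$. Each $Q$ gives at most four $Q'$ and conversely, and $Q\subset3Q'$. So $\calS_\calD$ is Carleson. For given $Q$ and $k$, some system $\calD$ contains a rectangle $R\supset R_k(Q)$ with side lengths $2^{k^i+4}\ell(Q)$. The squares $Q'\in\calD$ associated with $Q$ cover $Q$ and lie in $3Q\subset R$. Therefore $R=(Q')^{(k+(4,4))}$ for each of them. Since $|R|\sim|R_k(Q)|$ and $c_k\sim c_{k+(4,4)}$, the claim follows.
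\end{proof}

\section{Characterization of the weights}

The implication (1)$\Rightarrow$(2) of Theorem \ref{thm:char} is clear. For the next one, note that $P_R$ has a symmetric kernel. Testing $P_R$ on $\sigma1_R$ and its adjoint on $w1_R$ therefore gives
\begin{equation}\label{eq:testnorm}
[w]_{p,\rho}\le2\sup_R\|P_R\|_{\bddlin(L^p(R,w))}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:char}, (2)$\Rightarrow$(3)]
Constants may depend on $w$ in this proof. Let $R$ be a rectangle whose vertical side, of length $s$, is a shorter one, and let $e=(0,2s)$. The other orientation is treated with $H_1$ in place of $H_2$.

For $x,y\in R$, the second coordinate of $x+e-y$ lies in $[s,3s]$. If $|x^1-y^1|\ge s$, then $\kappa(x+e-y)$ is comparable to the kernel of $P_R$. Otherwise it is $\gtrsim s^{-2}$, because $\kappa(z)\ge|z|^{-2}$. The same applies to $-e$. Thus, for bounded $f\ge0$ supported in $R$,
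\begin{equation}\label{eq:shifted}
|H_2f(x\pm e)|\gtrsim P_Rf(x),\qquad x\in R.
\end{equation}

For a square $R=Q$ this gives $\ave{f}_Q\,w(Q\pm e)^{1/p}\lesssim\|f\|_{L^p(w)}$. By duality,
\[
w(Q\pm e)^{1/p}\sigma(Q)^{1/p'}\lesssim|Q|.
\]
Multiply the $+$ estimate for $Q$ by the $-$ estimate for $Q'=Q+e$, and use $|Q|\le w(Q')^{1/p}\sigma(Q')^{1/p'}$. We obtain $w\in A_p$. In particular, $w$ is doubling.

A general $R$ is covered by squares $Q\subset R$ of side $s$ with overlap at most two. On each of them $P_Rf$ is comparable to a constant, and $w(Q)\lesssim w(Q+e)$. So \eqref{eq:shifted} yields
\[
\|P_Rf\|_{L^p(R,w)}\lesssim\|H_2f\|_{L^p(w)}\lesssim\|f\|_{L^p(w)}.
\]
Monotone convergence and \eqref{eq:testnorm} complete the proof.
\end{proof}

For the sufficiency we need the two-weight theorem of Lacey, Sawyer and Uriarte-Tuero \cite{LSU}; see also \cite{Hy2} for a proof.

\begin{thm}[Lacey, Sawyer and Uriarte-Tuero]\label{thm:LSU}
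Let $\mu,\nu$ be locally finite measures on $\R$, and let $\lambda_I\ge0$ be indexed by a dyadic system. The norm of $F\mapsto\sum_I\lambda_I1_I\int_IF\ud\mu$ from $L^p(\mu)$ to $L^p(\nu)$ is at most a constant $C_p$ times
\[
\sup_{I_0}\frac{\|\sum_{I\subset I_0}\lambda_I\mu(I)1_I\|_{L^p(\nu)}}{\mu(I_0)^{1/p}}
+\sup_{I_0}\frac{\|\sum_{I\subset I_0}\lambda_I\nu(I)1_I\|_{L^{p'}(\mu)}}{\nu(I_0)^{1/p'}}.
\]
\end{thm}

Fix one of the nine systems $\calD$. For $s\in2^\Z$ define
\[
\calP_sf:=\sum_{\substack{I\times J\in\calD\\|I|\ge|J|=s}}\rho(|I|/s)\ave{f}_{I\times J}1_{I\times J}.
\]

\begin{lem}\label{lem:rows}
We have $\|\calP_s\|_{\bddlin(L^p(w))}\lesssim[w]_{p,\rho}$, uniformly in $s$.
\end{lem}

\begin{proof}
The operator acts separately on the strips $\R\times J$, so fix $J$. Put $\mu(E)=\sigma(E\times J)$ and $\nu(E)=w(E\times J)$. Let $\lambda_I=\rho(|I|/s)/(s|I|)$ if $|I|\ge s$, and $\lambda_I=0$ otherwise. For $f\ge0$ let
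\[
F(u)=\int_Jf(u,v)\ud v\Big/\int_J\sigma(u,v)\ud v .
\]
H\"older's inequality gives $\|F\|_{L^p(\mu)}\le\|f\|_{L^p(\R\times J,w)}$, and on the strip we have $\calP_sf(x)=\sum_I\lambda_I1_I(x^1)\int_IF\ud\mu$. For $x,y$ in the strip, \eqref{eq:rho} shows that
\[
\sum_{I\ni x^1,y^1}\lambda_I\lesssim\frac{\rho(1+|x-y|/s)}{s(s+|x-y|)}.
\]
Hence $\sum_{I\subset I_0}\lambda_I\mu(I)1_I(x^1)\lesssim P_{I_0\times J}\sigma(x)$ on $I_0\times J$ if $|I_0|\ge s$, and the sum vanishes if $|I_0|<s$. The same holds with $\nu$ and $w$. Now apply Theorem \ref{thm:LSU}.
\end{proof}

The heart of the matter is to pass from one scale $s$ to all scales without any loss in the decay $\rho$. We use principal cubes that are restarted at the members of a given Carleson family. Stopping times of this kind are familiar from the domination of positive dyadic shifts \cite{CR,LN}.

\begin{prop}\label{prop:main}
Let $\calS\subset\calD$ be a Carleson family of squares, let $f,g\ge0$, and put
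\[
B:=[w]_{p,\rho}[w]_{A_\infty}^{1/p'}[\sigma]_{A_\infty}^{1/p}\|f\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)}.
\]
For every integer $m\ge0$,
\[
\sum_{j\ge0}\rho(2^j)\sum_{Q\in\calS}\ave{f}_{Q^{(m+j,m)}}\int_Qg\lesssim(1+m)^2B .
\]
\end{prop}

\begin{proof}
We may assume that $B<\infty$, that $\calS$ is finite, and that $j\le j_0$ for some $j_0$. Abbreviate $Q^{[i]}:=Q^{(i,i)}$.

\subsubsection*{Stopping squares}
We build a family $\calF$, starting from the maximal squares among the $Q^{[m+j_0]}$, $Q\in\calS$. The children of $F\in\calF$ are the maximal dyadic squares $F'\subsetneq F$ such that $F'\in\calS$ or $\ave{f}_{F'}>2\ave{f}_F$. Then $\calS\subset\calF$. If $\pi L$ denotes the smallest member of $\calF$ containing a dyadic square $L$, then $\ave{f}_L\le2\ave{f}_{\pi L}$.

The children of $F$ that are not in $\calS$ have total measure at most $|F|/2$. Every member of $\calF$ inside a dyadic square $P$ descends, through such children, either from a maximal member of $\calF$ inside $P$ or from a member of $\calS$ inside $P$. Hence
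\[
\sum_{F\in\calF,\,F\subset P}|F|\le2|P|+2\sum_{Q\in\calS,\,Q\subset P}|Q|,
\]
and $\calF$ is Carleson.

For $s\in2^\Z$ define
\[
f_s:=\sum_{\substack{F\in\calF\\\ell(F)=s}}\frac{\ave{f}_F}{\ave{\sigma}_F}\sigma1_F,\qquad
g_s:=\sum_{\substack{F\in\calF\\\ell(F)=s}}\frac{\ave{g}_F}{\ave{w}_F}w1_F .
\]
These have the same averages as $f$ and $g$ on the squares $F\in\calF$ of side $s$. Since $\calF$ is Carleson,
\[
\sum_{F\in\calF,\,F\subset P}\sigma(F)\lesssim\int_PM(\sigma1_P)\le[\sigma]_{A_\infty}\sigma(P).
\]
The weighted Carleson embedding theorem (see \cite{HP}) thus gives
\[
\sum_s\|f_s\|_{L^p(w)}^p=\sum_{F\in\calF}\Big(\frac1{\sigma(F)}\int_Ff\Big)^p\sigma(F)\lesssim[\sigma]_{A_\infty}\|f\|_{L^p(w)}^p .
\]
Likewise $\sum_s\|g_s\|_{L^{p'}(\sigma)}^{p'}\lesssim[w]_{A_\infty}\|g\|_{L^{p'}(\sigma)}^{p'}$. By Lemma \ref{lem:rows} and H\"older's inequality,
\begin{equation}\label{eq:diag}
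\sum_s\int(\calP_{2^ns}f_{2^ns})\,g_s\lesssim B\qquad\text{for every }n\ge0 .
\end{equation}

\subsubsection*{Splitting a row}
Let $Q\in\calS$ and $t=2^m\ell(Q)$. The rectangle $Q^{(m+j,m)}$ is a row of $2^j$ squares $L$ of side $t$, and $\ave{f}_{Q^{(m+j,m)}}\le2^{1-j}\sum_L\ave{f}_{\pi L}$.

Suppose that $\pi L\supset Q$. The smallest dyadic square containing $L$ and $Q$ is some $Q^{[i]}$ with $i\le m+j$. Since $L\subset Q^{[i]}\subset\pi L$, we have $\pi L=\pi Q^{[i]}$.

Otherwise $F=\pi L$ is strictly contained in $Q^{[m+j]}$, so $\ell(F)=2^nt$ with $0\le n<j$. Since $F$ meets the row, $F\subset Q^{(m+j,m+n)}$. This rectangle consists of $2^{j-n}$ squares of side $2^nt$, and $F$ contains $2^n$ of the squares $L$.

Together, the two cases give
\begin{equation}\label{eq:split}
\ave{f}_{Q^{(m+j,m)}}\le2\sum_{i=0}^{m+j}\ave{f}_{\pi Q^{[i]}}+2\sum_{n=0}^{j-1}\ave{f_{2^nt}}_{Q^{(m+j,m+n)}}.
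\end{equation}

\subsubsection*{The first sum}
Fix $i$ and $F\in\calF$. The squares $Q\in\calS$ with $\pi Q^{[i]}=F$ have overlap at most $i+1$. Indeed, if $Q'\subset Q$ are two of them and $\ell(Q')<2^{-i}\ell(Q)$, then $(Q')^{[i]}\subset Q\in\calF$. This forces $F\subset Q$, hence $i=0$ and $Q'=F=Q$, a contradiction. Moreover, $\calP_sf_s\ge\ave{f}_F$ on $F$ when $\ell(F)=s$. So \eqref{eq:diag} with $n=0$ gives
\[
\sum_{Q\in\calS}\ave{f}_{\pi Q^{[i]}}\int_Qg\le(i+1)\sum_{F\in\calF}\ave{f}_F\int_Fg\lesssim(i+1)B .
\]
The total contribution is $\lesssim\sum_j\rho(2^j)(1+m+j)^2B\lesssim(1+m)^2B$.

\subsubsection*{The second sum}
Since $\rho(2^j)\le\rho(2^n)\rho(2^{j-n})$, for every $x\in Q$ we have
\[
\sum_j\rho(2^j)\sum_{n<j}\ave{f_{2^nt}}_{Q^{(m+j,m+n)}}\le\sum_{n\ge0}\rho(2^n)\calP_{2^nt}f_{2^nt}(x).
\]
Also $\int_Qg=\int_Qg_{\ell(Q)}$, because $Q\in\calF$. By \eqref{eq:diag}, the contribution of the second sum in \eqref{eq:split} is at most
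\[
2\sum_{n\ge0}\rho(2^n)\sum_s\int(\calP_{2^{m+n}s}f_{2^{m+n}s})\,g_s\lesssim B.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}, (3)$\Rightarrow$(1), and of the bounds in Theorem \ref{thm:quant}]
We have $[w]_{A_\infty}\lesssim[w]_{A_p}\lesssim[w]_{p,\rho}^p$ by \cite{HP} and \eqref{eq:Ap}, and symmetrically $[\sigma]_{A_\infty}\lesssim[w]_{p,\rho}^{p'}$. This gives the second inequality of Theorem \ref{thm:quant}.

For the first, integrate the bound of Proposition \ref{prop:dom} against $g\ge0$ over $Q_0$. The terms with $k=(m+j,m)$ have $c_k=2^{-\delta m}\rho(2^j)$. Proposition \ref{prop:main} bounds their sum by a constant times $\sum_m2^{-\delta m}(1+m)^2B\lesssim B$. The terms with $k^1<k^2$ are symmetric. Finally, let $Q_0$ increase to $\R^2$.
\end{proof}

\section{Sparse bounds and sharp $A_p$ estimates}

In this section $\theta=1$. As in \cite[Section 6]{HLMV}, we use the operator
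\[
\mathcal M_T^\#f(x):=\sup_{Q\ni x}\operatorname*{ess\,sup}_{x',x''\in Q}|T(f1_{(3Q)^c})(x')-T(f1_{(3Q)^c})(x'')|.
\]
We also use the theorem of Lerner and Ombrosi \cite{LO}, with the constant recorded in \cite[Section 6]{HLMV}: for $1\le r<\infty$ and bounded, compactly supported $f$, there is a sparse family $\calS$ with
\begin{equation}\label{eq:LO}
|Tf|\lesssim\big(\|T\|_{L^1\to L^{1,\infty}}+\|\mathcal M_T^\#\|_{L^r\to L^{r,\infty}}\big)\sum_{Q\in\calS}\ave{|f|^r}_Q^{1/r}1_Q .
\end{equation}
In \cite{HLMV}, $\mathcal M_T^\#$ is estimated by the strong maximal operator, which is not of weak type $(1,1)$. We gain by keeping the eccentricities separate.

\begin{prop}\label{prop:sparse}
Let $T\in CZX_{1,\beta}$ and $1<r\le2$. For bounded, compactly supported $f$ there is a sparse family $\calS$ such that
\[
|Tf|\lesssim(r')^\beta\sum_{Q\in\calS}\ave{|f|^r}_Q^{1/r}1_Q ,
\]
with a constant independent of $r$. If $\beta=0$, this also holds for $r=1$.
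\end{prop}

\begin{proof}
Let $M_j$ be the maximal operator over rectangles of eccentricity $2^j$, the eccentricity being the ratio of the longer side to the shorter one. A linear change of variables for each of the two orientations shows that $M_j$ is of weak type $(1,1)$, uniformly in $j$. Lemma \ref{lem:kernel} and H\"older's inequality give
\[
\mathcal M_T^\#f\lesssim\|\psi\|_{L^{r'}(0,1)}\sum_{j\ge0}\rho(2^j)(M_j|f|^r)^{1/r}.
\]
Here $\|\psi\|_{L^{r'}}^{r'}=\int_0^\infty(1+v)^{\beta r'}e^{-v}\ud v\le e\,\Gamma(\beta r'+1)$, so $\|\psi\|_{L^{r'}}\lesssim(r')^\beta$. If $\beta=0$, then $\psi=1$ and $r=1$ is allowed. With $A=\sum_j\rho(2^j)^{1/2}$,
\[
\Big|\Big\{\sum_j\rho(2^j)(M_j|f|^r)^{1/r}>A\lambda\Big\}\Big|
\le\sum_j\big|\{M_j|f|^r>\lambda^r\rho(2^j)^{-r/2}\}\big|\lesssim\frac{\|f\|_{L^r}^r}{\lambda^r},
\]
uniformly in $r\in[1,2]$. Now apply \eqref{eq:LO}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
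Since $[\sigma]_{A_{p'}}=[w]_{A_p}^{1/(p-1)}$ and $H_2^*=-H_2$, the assertions for $p$ and $p'$ are equivalent by duality.

\subsubsection*{Upper bound}
Let $p\ge2$ and $N=[w]_{A_p}$. By the quantitative openness of $A_p$ \cite{Bu,HPR}, we have $[w]_{A_q}\lesssim N$ for $q=p-\eps$, where $\eps=c_pN^{-1/(p-1)}$ and $c_p>0$ is small. Put $r=p/q$ and $v=w^{1-q'}$. We may assume $r\le3/2$, and we have $r'=p/\eps\sim N^{1/(p-1)}$.

We estimate the sparse sum of Proposition \ref{prop:sparse} by the method of \cite{BFP,Mo}. After enlarging the squares and splitting the family, we may assume that they lie in one dyadic system. H\"older's inequality gives $|E_Q|^q\le w(E_Q)v(E_Q)^{q-1}$, and so
\[
\frac{w(Q)}{w(E_Q)}\Big(\frac{v(Q)}{v(E_Q)}\Big)^{q-1}\lesssim N .
\]
Both quotients are at least one. Therefore
\begin{align*}
\ave{v}_Q^{1/r}w(Q)&=\big(\ave{w}_Q\ave{v}_Q^{q-1}\big)^{1/p}v(Q)^{1/p}w(Q)^{1/p'}\\
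&\lesssim N^{\max(1,\frac1{p-r})}v(E_Q)^{1/p}w(E_Q)^{1/p'}.
\end{align*}
Since $1/(p-r)\le1+2(r-1)$ and $(r-1)\log N\lesssim1$, this power of $N$ is $\lesssim N$. Let $M^v$ and $M^w$ be the dyadic maximal operators with respect to $v$ and $w$. For $g\ge0$, H\"older's and Doob's inequalities give
\begin{align*}
\sum_Q\ave{|f|^r}_Q^{1/r}\int_Qgw&\lesssim N\|M^v(|f|^r/v)\|_{L^q(v)}^{1/r}\|M^wg\|_{L^{p'}(w)}\\
&\lesssim N\|f\|_{L^p(w)}\|g\|_{L^{p'}(w)},
\end{align*}
where we used $q\ge4/3$. Thus $\|T\|_{\bddlin(L^p(w))}\lesssim(r')^\beta N\sim N^{1+\beta/(p-1)}$.

\subsubsection*{Sharpness}
Let $p\le2$, let $\eta>0$ be small, and put $\eps=\eta^{1/(p-1)}\le\eta$. Define
\[
w(x)=|x|^{(2-\eps)(p-1)}h(x),\qquad h(x)=1+\eta\big(|x|/|x^2|\big)^{1-\eta}.
\]
The integral of $h$ over the unit circle is $\sim1$, and $\sigma\le|x|^{\eps-2}$. If $\dist(0,Q)\le\ell(Q)$, it follows that $\ave{w}_Q\ave{\sigma}_Q^{p-1}\lesssim\eps^{1-p}=\eta^{-1}$. On any other square $|x|$ is comparable to a constant. There $\ave{w}_Q\lesssim\eta^{-1}\inf_Qw$, since the $A_1(\R)$ constant of $|u|^{\eta-1}$ is $\lesssim\eta^{-1}$. Thus $[w]_{A_p}\lesssim\eta^{-1}$.

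Let $f(y)=|y|^{\eps-2}$ on $\{|y|<1,\ y^2<0\}$, and $f=0$ elsewhere. Then $\|f\|_{L^p(w)}^p\sim\eps^{-1}$. The kernel of $H_2$ is positive when $y^2<0<x^2$, so monotone convergence justifies the use of this unbounded function.

Let $x$ have polar coordinates $0<r<1$ and $e^{-2/\eta}<\phi<e^{-1/\eta}$. For $|y|<x^2/2$ we have $\kappa(x-y)\sim r^{-2}\eta^{-\beta}$. Hence
\[
H_2f(x)\gtrsim r^{-2}\eta^{-\beta}\eps^{-1}(r\phi)^\eps\gtrsim\eps^{-1}\eta^{-\beta}r^{\eps-2}.
\]
The integral of $h$ over this range of $\phi$ is $\gtrsim1$, so $\|H_2f\|_{L^p(w)}^p\gtrsim(\eps^{-1}\eta^{-\beta})^p\eps^{-1}$. We conclude that $\|H_2\|_{\bddlin(L^p(w))}\gtrsim\eta^{-1/(p-1)-\beta}=\eta^{-\gamma}$.
\end{proof}

\section{Examples and sharpness for $\theta<1$}

We first compare \eqref{eq:test} with conditions on averages. Let $b_j(w)$ be the supremum of $\ave{w}_R^{1/p}\ave{\sigma}_R^{1/p'}$ over all rectangles of eccentricity $2^j$.

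\begin{cor}\label{cor:box}
We have
\[
\sup_{j\ge0}\rho(2^j)b_j(w)\lesssim[w]_{p,\rho}\lesssim\sum_{j\ge0}\rho(2^j)b_j(w).
\]
If $w^{1/\theta}\in A_p$, then $w\in A_p^{\theta,\beta}$. In particular, $A_p^{1,\beta}=A_p$.
\end{cor}

\begin{proof}
If $R$ has eccentricity $2^j$, then $P_R\sigma\gtrsim\rho(2^j)\ave{\sigma}_R$ on $R$. This gives the first inequality.

For the second, let $R$ be arbitrary, with shorter side $s$, and let $f\ge0$. Then $P_Rf\lesssim\sum_j\rho(2^j)A_j(f1_R)$, where $A_j$ averages over the centred rectangle with sides $2^{j+1}s$ and $2s$, oriented like $R$. Tile the plane by translates $R'$ of this rectangle. Then $A_jf\lesssim\sum_{R'}\ave{f}_{3R'}1_{R'}$, and H\"older's inequality gives $\|A_j\|_{\bddlin(L^p(w))}\lesssim b_j(w)$. Now use \eqref{eq:testnorm}.

If $w^{1/\theta}\in A_p$, the reverse H\"older inequality gives $w^a\in A_p$ for some $a>1/\theta$. Jensen's inequality and the enlargement of $R$ to a square show that $b_j(w)\le(2^j[w^a]_{A_p}^{1/p})^{1/a}$. So the series converges.
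\end{proof}

From now on $\beta=0$ and $\theta<1$. To verify \eqref{eq:test} in borderline cases we discretize it.

\begin{lem}\label{lem:matrix}
Suppose that positive numbers $W_Q$ and $A$ satisfy $\ave{w}_Q\lesssim W_Q$ and $\ave{\sigma}_Q^{p-1}\lesssim A/W_Q$ for all squares $Q$. Suppose also that, for every horizontal or vertical row of consecutive congruent squares $Q_i$, the matrix
\[
a_{ii'}=m^{-1-\theta}(W_{Q_i}/W_{Q_{i'}})^{1/p},\qquad m:=1+|i-i'|,
\]
has norm $\lesssim1$ on $\ell^p$. Then $[w]_{p,\rho}\lesssim A^{1/p}$.
\end{lem}

\begin{proof}
Every rectangle can be lengthened to such a row $R$. On $Q_i$ we have $P_Rf\lesssim\sum_{i'}m^{-1-\theta}\ave{f}_{Q_{i'}}$ for $f\ge0$. Apply $\ave{f}_Q\le|Q|^{-1/p}\ave{\sigma}_Q^{1/p'}\|f1_Q\|_{L^p(w)}$ and then \eqref{eq:testnorm}.
\end{proof}

\begin{prop}\label{prop:examples}
\leavevmode
\begin{enumerate}
\item The equivalence \eqref{eq:power} holds. If $\theta<1/p'$, the weight $w=|x|^{p-1+p\theta}$ has $b_j(w)\sim2^{j\theta}$ but is not in $A_p^{\theta,0}$.
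\item For every $\theta\in(0,1)$ there is $w\in A_p^{\theta,0}$ with $b_j(w)\sim2^{j\theta}$. This weight is not in $A_p^{\theta',0}$ for any $\theta'<\theta$.
\end{enumerate}
\end{prop}

\begin{proof}
Constants may depend on the weights in this proof.

(1) By duality we may assume $\alpha\ge0$. By \eqref{eq:Ap} we may assume $\tau:=\alpha/(p-1)<2$. Let $R$ have sides $a=2^jb$ and $b$. If $\dist(0,R)\ge a$, then $w$ is comparable to a constant on $R$. Otherwise $\ave{w}_R\sim a^\alpha$, and $\ave{\sigma}_R$ is largest when $R$ is centred at the origin. In that position $a^\tau\ave{\sigma}_R$ is comparable to $1$, $1+j$ or $2^{j(\tau-1)}$, according as $\tau<1$, $\tau=1$ or $\tau>1$. Since $(\tau-1)/p'=(\alpha-p+1)/p$, Corollary \ref{cor:box} gives $w\in A_p^{\theta,0}$ for $\alpha<p-1+p\theta$. At the endpoint we get $b_j(w)\sim2^{j\theta}$.

If $\alpha\ge p-1+p\theta$, take $R=[0,a]\times[0,1]$. Then $\sigma(R)\lesssim1$ and $P_R\sigma(x)\gtrsim(1+x^1)^{-1-\theta}$. Hence
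\[
\int_R(P_R\sigma)^pw\gtrsim\int_1^au^{\alpha-p-p\theta}\ud u\to\infty\qquad\text{as }a\to\infty .
\]

(2) Let $v(x)=1+|x^1|/|x^2|$. Put $w=v^\theta$ for $x^1\ge0$, and $w=v^{-\theta(p-1)}$ for $x^1<0$. The rectangle $[-2^{j-1},2^{j-1}]\times[0,1]$ shows that $b_j(w)\gtrsim2^{j\theta}$. By Corollary \ref{cor:box}, it only remains to prove $w\in A_p^{\theta,0}$.

For a square with centre $c$ and side $s$, let $V_Q=1+|c^1|/(s+|c^2|)$. Then $\ave{v^\theta}_Q\lesssim V_Q^\theta$ and $v\gtrsim V_Q$ on $Q$. Moreover, $V_Q\sim1$ if $Q$ meets the vertical axis. So the bounds on averages in Lemma \ref{lem:matrix} hold with $A=1$, where $W_Q=V_Q^\theta$ for $c^1\ge0$ and $W_Q=V_Q^{-\theta(p-1)}$ for $c^1<0$.

Along any row, $V_{Q_i}/V_{Q_{i'}}\le m$. If the two centres lie on the same side of the vertical axis, then $a_{ii'}\le m^{-1-\theta+\theta/\min(p,p')}$, which is summable. If they lie on opposite sides, then $V_{Q_i},V_{Q_{i'}}\le m$ and $a_{ii'}\le1/m$. This part of the matrix is bounded on $\ell^p$ by Hilbert's inequality.
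\end{proof}

We finish with the example that shows the sharpness of Theorem \ref{thm:quant}.

\begin{proof}[Proof of the sharpness in Theorem \ref{thm:quant}]
The constant \eqref{eq:test} and the exponent $p+p'-1$ are invariant under $(p,w)\mapsto(p',\sigma)$, and $H_1^*=-H_1$. So we may assume $p\le2$. Let $n$ be a large even integer, and put
\[
\eta=1/n,\qquad\eps=\eta^{1/(p-1)}\le\eta,\qquad\alpha=2\theta-\eps .
\]
We construct a weight with
\begin{equation}\label{eq:goal}
[w]_{p,\rho}\lesssim n^{1/p},\qquad\|H_1\|_{\bddlin(L^p(w))}\gtrsim n^{1/p'}\eps^{-1}=(n^{1/p})^{p+p'-1}.
\end{equation}

\subsubsection*{The weight}
Let $\Lambda=2^{1/(1-\theta)}>2$, and let $\calC\subset[0,1]$ be the symmetric Cantor set with ratio $1/\Lambda$. Its generation $l\ge0$ consists of $2^l$ intervals of length $\Lambda^{-l}$. Each of them contains a central open gap of length $(1-2/\Lambda)\Lambda^{-l}$. Let $G_l$ be the union of these gaps, so that $|G_l|\sim\Lambda^{-l\theta}$. Write $d(u)=\dist(u,\calC)$. Counting intervals of the appropriate generation, we get
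\begin{equation}\label{eq:cantor}
|\{u\in J:d(u)\le r\}|\lesssim|J|^{1-\theta}r^\theta
\end{equation}
for every interval $J$ and every $r>0$.

Let $G$ be the union of the middle halves of the gaps of generations $n,2n,3n,\dots$. Put $\nu(u)=\dist(u,\R\setminus G)$, so that $\nu\le d$. Define
\[
w=D^{\alpha(p-1)}h,\qquad D(x)=d(x^1)+d(x^2),\qquad h(x)=1+\eta\Big(\frac{\nu(x^1)}{d(x^2)}\Big)^{\theta-\eta}.
\]

\subsubsection*{Averages over squares}
For a square $Q$ with centre $c$ and side $s$, put
\[
D_Q=s+D(c),\qquad h_Q=1+\Big(\frac{\nu(c^1)}{s+d(c^2)}\Big)^{\theta-\eta},\qquad W_Q=D_Q^{\alpha(p-1)}h_Q .
\]
Both $d$ and $\nu$ are $1$-Lipschitz, and \eqref{eq:cantor} gives $\ave{d^{\eta-\theta}}_{Q^2}\lesssim\eta^{-1}(s+d(c^2))^{\eta-\theta}$. Hence $\ave{w}_Q\lesssim W_Q$.

If $D(c)\ge2s$, then $D\sim D_Q$ and $h\gtrsim\eta h_Q$ on $Q$. If $D(c)<2s$, then $D_Q\sim s$ and $h_Q\sim1$. In this case \eqref{eq:cantor} gives $|\{x\in Q:D(x)\le r\}|\lesssim|Q|(r/s)^{2\theta}$, and so $\ave{\sigma}_Q\le\ave{D^{-\alpha}}_Q\lesssim\eps^{-1}s^{-\alpha}$. In both cases $\ave{\sigma}_Q^{p-1}\lesssim n/W_Q$.

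\subsubsection*{The matrices}
By Lemma \ref{lem:matrix}, the first bound in \eqref{eq:goal} follows once we bound
\[
a_{ii'}=m^{-1-\theta}(D_{Q_i}/D_{Q_{i'}})^{\alpha/p'}(h_{Q_i}/h_{Q_{i'}})^{1/p}
\]
on $\ell^p$, for a row of squares of side $s$. Let $u_i$ be the coordinate of the centre of $Q_i$ along the row, and put $X_i=1+d(u_i)/s$. Then $D_{Q_i}-sX_i$ is a nonnegative constant, $|X_i-X_{i'}|\le m-1$, and $h_{Q_i}/h_{Q_{i'}}\lesssim m^\theta$. The entries with $X_i\le2X_{i'}$ are therefore $\lesssim m^{-1-\theta/p'}$, which is summable.

If $X_i>2X_{i'}$, then $X_i\le2m$ and
\[
a_{ii'}\le\big(m^{-1-\theta}X_i^{2\theta}X_{i'}^{-2\theta}\big)^{1/p'}\big(m^{-1-\theta}Y_i\big)^{1/p}.
\]
Here $Y_i=1$ for a vertical row, and $Y_i=1+(\nu(u_i)/s)^{\theta-\eta}$ for a horizontal row. By H\"older's inequality it suffices to show that
\begin{equation}\label{eq:schur}
\sup_i\sum_{i':\,2m\ge X_i}m^{-1-\theta}X_i^{2\theta}X_{i'}^{-2\theta}\lesssim1,\qquad
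\sup_{i'}\sum_{i:\,2m\ge X_i}m^{-1-\theta}Y_i\lesssim1 .
\end{equation}

By \eqref{eq:cantor}, among any $L$ consecutive indices, $\lesssim L^{1-\theta}r^\theta$ satisfy $X_i\le r$, for each $r\ge1$. In particular, the sum of $X_i^{-2\theta}$ over these $L$ indices is $\lesssim L^{1-\theta}$. Splitting according to $m\sim L$ with $L$ dyadic, we bound the first sum in \eqref{eq:schur} by a constant times $X_i^{2\theta}\sum_{L\gtrsim X_i}L^{-2\theta}\lesssim1$.

In the second sum, $Y_i\le2$ unless $u_i\in G\cap G_{kn}$ for some $k$ with $r_k:=\Lambda^{-kn}/s>1$. For such $i$ we have $X_i\sim r_k$ and $Y_i\lesssim r_k^{\theta-\eta}$. These indices contribute at most a constant times
\[
\sum_{k:\,r_k>1}r_k^{\theta-\eta}\sum_{L\gtrsim r_k}L^{-1-\theta}L^{1-\theta}r_k^\theta\lesssim\sum_{k:\,r_k>1}r_k^{-\eta}\lesssim1 ,
\]
because consecutive numbers $r_k^\eta$ have ratio $\Lambda$. This proves \eqref{eq:schur}.

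\subsubsection*{The lower bound}
Let $f=\sum_{l\text{ odd}}\Lambda^{l\alpha}1_{G_l\times G_l}$. Since $n$ is even, $h=1$ wherever $f\ne0$. Hence $\|f\|_{L^p(w)}^p\lesssim\sum_l\Lambda^{-l\eps}\lesssim\eps^{-1}$. The integrands below are nonnegative, so the computation is justified by applying it to the partial sums of $f$.

Fix $l=kn$ with $k\ge1$, and put $t=\Lambda^{-l}$. Let $I$ be an interval of generation $l$, with left child $I^-$ and gap $(a,a+b)$. Put
\[
U=(a+\tfrac38b,\,a+\tfrac12b),\qquad V=\bigcup_{l+n\le l'<l+2n}G_{l'} .
\]
For $x\in U\times V$, let $x'=x+(b/8,0)$.

The function $f$ vanishes on $(a,a+b)\times\R$, and $\kappa(z)=|z^1z^2|^{\theta-1}|z|^{-2\theta}$ decreases in $|z^1|$. So the integrand of $H_1f(x)-H_1f(x')$ is nonnegative, both to the left and to the right of the gap. For $y^1\in I^-$ we have $x^1-y^1\sim t\sim b$, and hence $\kappa(x'-y)\le(1-c)\kappa(x-y)$ with $c=c(\theta)>0$. Thus
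\[
H_1f(x)-H_1f(x')\gtrsim t^{-1-\theta}\int_{I^-\times\{|x^2-y^2|\le t\}}|x^2-y^2|^{\theta-1}f(y)\ud y .
\]

For $l\le j<l+n$, the point $x^2$ lies in one child of an interval of generation $j$. Let $J_j$ be the other child. The intervals $J_j$ are disjoint, and $|x^2-y^2|\le\Lambda^{-j}$ on $J_j$. Moreover,
\[
\int_{I^-\times J_j}f\sim t^{1-\theta}\Lambda^{-j(1-\theta)}\sum_{\substack{i>j\\i\text{ odd}}}\Lambda^{-i\eps}\gtrsim\eps^{-1}t^{1-\theta+\eps}\Lambda^{-j(1-\theta)},
\]
where we used $n\eps\le1$. Summing over the $n$ values of $j$, we obtain
\[
H_1f(x)-H_1f(x')\gtrsim n\eps^{-1}t^{-\alpha}.
\]

At both $x$ and $x'$ we have $w\gtrsim t^{\alpha(p-1)}\eta(t/d(x^2))^{\theta-\eta}$. Also
\[
\int_V\eta\,(t/d(u))^{\theta-\eta}\ud u\gtrsim\eta t^\theta\sum_{i=n}^{2n-1}\Lambda^{-i\eta}\gtrsim t^\theta .
\]
The intervals $U$ of generation $l$ have total length $\sim t^\theta$. It follows that
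\[
\int_{G_l\times\R}|H_1f|^pw\gtrsim(n\eps^{-1})^pt^{-\alpha+2\theta}=(n\eps^{-1})^p\Lambda^{-kn\eps}.
\]
Summing over $k\ge1$ gives $\|H_1f\|_{L^p(w)}^p\gtrsim(n\eps^{-1})^p(n\eps)^{-1}$. Dividing by $\|f\|_{L^p(w)}^p\lesssim\eps^{-1}$ proves the second bound in \eqref{eq:goal}.
\end{proof}

\end{document}
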